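\documentclass[leqno,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{subsection}
\newtheorem{teo1}{Theorem}
\newtheorem{teo}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{pro}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title{Singularities of Divisors of Arbitrary Degree on Abelian Varieties}
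\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The theorems of Koll\'ar, Ein--Lazarsfeld and Hacon on singularities of
theta divisors have been extended to polarizations of small degree.
This paper shows that on a Hodge generic abelian variety they hold in
every degree, away from a set of dimension $r-1$, where $r$ is the
number of elementary divisors of the polarization that exceed one.
The bound $r-1$ is sharp. We also determine the order of growth of the
largest multiplicity in each codimension, and prove a Clifford type
inequality for log canonical centers with rational singularities.
\end{abstract}

\section*{Introduction}

The singularities of the theta divisor of a complex principally
polarized abelian variety (ppav) are severely restricted. For a divisor
$D$ on an abelian variety of dimension $g$, let $\Sing_kD$ be the set of
points of multiplicity at least $k$. On a Jacobian, the theorems of
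Riemann and Martens give $\dim\Sing_k\Theta\le g-2k+1$.
Casalaina-Martin \cite{cm} proved a Riemann singularity theorem for Prym
varieties, and deduced that an irreducible Prym theta divisor also has
multiplicity at most $(g+1)/2$.

For an arbitrary ppav, Koll\'ar \cite{kollar} showed that $(A,\Theta)$
is log canonical. Ein and Lazarsfeld \cite{el} extended this to all
effective $\QQ$-divisors $\Delta\equiv\Theta$, and showed that an
irreducible theta divisor is normal with rational singularities. Hacon
\cite{hacon} showed that $(A,\Delta)$ is Kawamata log terminal (klt)
when $\lfloor\Delta\rfloor=0$. Most recently, Meng and Popa \cite{mp}
have obtained the bound $g-2k+1$ for indecomposable ppav's through the
generic vanishing conjecture; see also Huang and Jiang \cite{hj}.

Much less is known when the polarization $L$ is not principal, as is
usually the case for an abelian subvariety of a Jacobian. Debarre and
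Hacon \cite{dh} extended the results of Koll\'ar, Ein--Lazarsfeld and
Hacon to polarizations whose degree $\chi(L)=L^g/g!$ is small. The
following theorem settled a conjecture of theirs.

\begin{teo1}[Pareschi \cite{pareschi}]\label{teopar}
Let $(A,L)$ be a simple polarized abelian variety with $\chi(L)<g$. Then
every effective divisor $D\equiv L$ is normal with rational
singularities, and $(A,\Delta)$ is klt for every effective $\QQ$-divisor
$\Delta\equiv L$ with $\lfloor\Delta\rfloor=0$.
\end{teo1}

In large degree, a count of parameters produces points of high
multiplicity, so this statement cannot hold in general. We will show
that along subvarieties of positive dimension, what matters is the
\emph{type} of the polarization and not its degree. Let $L$ have type
$(d_1,\ldots,d_g)$, with $d_i\mid d_{i+1}$, and set
\[
\lambda_c=(d_1\cdots d_c)^{1/c},\qquad r=\#\{i\ |\ d_i>1\}.
\]
We call $(A,L)$ \emph{Hodge generic} if every rational Hodge class on
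$A$ is a multiple of a power of $c_1(L)$. This holds for a very general
member of any type (\cite{bl}, Chapter 17). It also holds whenever $g$
is odd and $\End(A)=\ZZ$ (Tankeev, Ribet \cite{ribet}), however special
$A$ is in other respects. A property holds \emph{in codimension $c$} if
it holds away from a closed set of codimension greater than $c$.

\begin{teo1}\label{teomain}
Let $(A,L)$ be Hodge generic of dimension $g\ge2$ and of any degree, and
let $\Delta\equiv L$ be an effective $\QQ$-divisor.
\begin{itemize}
\item[\textnormal{(a)}] For $1\le c\le g$, the pair
$(A,\Delta/\lambda_c)$ is log canonical in codimension $c$. In
particular, $\mult_Z\Delta\le c\lambda_c$ for every subvariety $Z$ of
codimension $c$.
\item[\textnormal{(b)}] If $\lfloor\Delta\rfloor=0$, then $(A,\Delta)$
is klt away from a closed set of dimension at most $r-1$.
\item[\textnormal{(c)}] Every effective divisor $D\equiv L$ is normal
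with rational singularities away from a closed set of dimension at most
$r-1$.
\end{itemize}
\end{teo1}

For $r=0$ these are the classical statements. For type $(1,\ldots,1,d)$
they say that the conclusions of Theorem \ref{teopar} can fail at only
finitely many points, however large $d$ is. The next theorem is a
converse.

\begin{teo1}\label{teoconv}
Let $(A,L)$ be any polarized abelian variety of type $(d_1,\ldots,d_g)$,
and let $1\le c\le g$ and $k\ge1$. If
\[
\binom{k+c-1}{c}\,g^c<d_1\cdots d_c,
\]
then some $D\in|L|$ has multiplicity at least $k$ along a subvariety of
codimension $c$.
\end{teo1}

Hence the bound $r-1$ is sharp for all $1\le r\le g$, and the bound
$c\lambda_c$ has the right order of growth (Corollary \ref{corgrowth}).

Part (a) of Theorem \ref{teomain} corresponds to Koll\'ar's bound, which
Martens' bound improves by a factor of two. The arguments of \cite{mp}
and \cite{hj} gain this factor from properties of $|2\Theta|$ that are
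special to principal polarizations. Our last theorem finds the same
factor for an arbitrary polarization. For a cycle $Z$ of codimension
$c$, put
\[
m(Z)=\frac{c!\,(Z\cdot L^{g-c})}{L^g},
\]
so that $m(Z)=1$ when $Z$ has class $L^c/c!$.

\begin{teo1}\label{teocliff}
Let $(A,L)$ be any polarized abelian variety, and let $\Delta\equiv tL$
be an effective $\QQ$-divisor with $(A,\Delta)$ log canonical. Let $Z$
be a log canonical center of codimension $c<g$ that has rational
singularities, for instance a minimal one. Then
\[
t^c\ \ge\ \frac{2^{\,c(1-c/g)}}{\sqrt{8c}}\ m(Z).
\]
If $(A,L)$ is Hodge generic, then
$t\lambda_c\ge 2^{\,1-c/g}(8c)^{-1/(2c)}$.
\end{teo1}

The last expression tends to $2$ when $c\to\infty$ and $c/g\to0$. We
have not been able to remove the hypothesis on the singularities of $Z$,
and the theorem says nothing about centers of dimension zero. So we do
\emph{not} obtain the full Martens inequality in arbitrary degree.

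To prove Theorems \ref{teomain} and \ref{teocliff}, we pull back by
multiplication by $N$, cut or project with a polarization that does not
grow with $N$, and let $N$ tend to infinity. This is Pardini's covering
trick \cite{pardini}, developed by Barja \cite{barja} and by Jiang and
Pareschi \cite{jp}. Here it shows that the bad locus has degree strictly
less than that of $L^c/c!$, which is impossible when $L^c/c!$ is a
minimal class. Minimal classes were used earlier by Jiang \cite{jiang}
to control log canonical centers on Hodge generic varieties. The factor
of two comes from the theorem of Eisenbud and Schreyer \cite{es} on
cohomology tables of vector bundles.

The outline is as follows. Section 1 collects the facts we need about
multiplier and adjoint ideals. Section 2 bounds the degree of their zero
schemes. Theorems \ref{teomain}, \ref{teoconv} and \ref{teocliff} are
proved in Sections 3, 4 and 5. Section 6 gives consequences, including
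a criterion for normality and an application to abelian subvarieties of
Jacobians.

\section{Multiplier Ideals and Adjoint Ideals}

Throughout, $(A,L)$ is a polarized complex abelian variety of dimension
$g\ge2$. We write $[N]$ for multiplication by $N$, and fix the very
ample bundle $H=L^{3}$. Recall that $[N]$ is \'etale of degree $N^{2g}$
and acts on $H^{2c}(A,\QQ)$ as $N^{2c}$.

\subsection{Preliminaries on polarizations}

\begin{lem}\label{lemmin}
Suppose $(A,L)$ is Hodge generic. Then $A$ is simple, and every nonzero
effective cycle $Z$ of codimension $c$ satisfies
$m(Z)\ge\lambda_c^{-c}$.
\end{lem}

\begin{proof}
The Picard number is one, so $A$ is simple. Choose a basis $x_i,y_i$ of
$H^1(A,\ZZ)$ with $c_1(L)=\sum d_i\,x_i\wedge y_i$. By hypothesis
$[Z]=m(Z)\,c_1(L)^c/c!$. The coefficient of
$x_1\wedge y_1\wedge\cdots\wedge x_c\wedge y_c$ in this integral class
is $m(Z)\,d_1\cdots d_c$, which is therefore a positive integer.
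\end{proof}

\subsection{Regular ideals}

\begin{dfn}
Let $t>0$ be rational. A nonzero ideal sheaf $\II\subseteq\OO_A$ is
\emph{$t$-regular} if
\[
H^i(A,[N]^*\II\otimes M)=0
\]
for all $i>0$, all $N\ge1$, and all line bundles $M$ such that
$M-tN^2L$ is ample.
\end{dfn}

We refer to \cite{laz} for the multiplier ideal $\JJ(\Delta)$. If $D$ is
a reduced divisor and $\nu:\widetilde D\to D$ is a resolution, the
adjoint ideal fits into an exact sequence
\begin{equation}\label{eqadj}
0\longrightarrow\OO_A\longrightarrow\adj(D)\otimes\OO_A(D)
\longrightarrow\nu_*\omega_{\widetilde D}\longrightarrow0 .
\end{equation}
It is trivial at a point of $D$ if and only if $D$ is normal with
rational singularities there (\cite{el}, Proposition 3.1).

\begin{lem}\label{lemreg}
If $\Delta\equiv tL$ is an effective $\QQ$-divisor, then $\JJ(\Delta)$
is $t$-regular. If $D\equiv L$ is reduced, then $\adj(D)$ is
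$1$-regular.
\end{lem}

\begin{proof}
Both ideals commute with \'etale pullback. The first statement is then
Nadel's vanishing theorem. For the second, twist the sequence
(\ref{eqadj}) for $[N]^*D$ by the ample bundle $M(-[N]^*D)$. The outer
terms have no higher cohomology, by the theorems of
Grauert--Riemenschneider and Kawamata--Viehweg.
\end{proof}

\subsection{The simple case}

The next lemma is known (cf.\ \cite{dh}, \cite{pareschi}). We derive it
from the decomposition theorem of Chen and Jiang \cite{cj}. For $A$
simple, their theorem says that if $X$ is smooth and projective and
$f:X\to A$ is generically finite onto its image, then $f_*\omega_X$ is
the direct sum of an $M$-regular sheaf and of torsion line bundles. We
use two properties of $M$-regularity \cite{pp}: it passes to direct
summands, and a nonzero $M$-regular sheaf $\FF$ has
$H^0(\FF\otimes\alpha)\ne0$ for all $\alpha\in\Pic^0(A)$.

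\begin{lem}\label{lemnonvan}
Let $A$ be simple. Let $\II$ be either $\adj(D)$ for a reduced divisor
$D\equiv L$, or $\JJ(\Delta)$ for an effective $\QQ$-divisor
$\Delta\equiv L$ with $\lfloor\Delta\rfloor=0$. Then
$H^0(\II\otimes L\otimes\alpha)\ne0$ for all $\alpha\in\Pic^0(A)$.
\end{lem}

\begin{proof}
We are free to twist $L$ by an element of $\Pic^0(A)$. In the first
case, take $L=\OO_A(D)$. The sheaf $\nu_*\omega_{\widetilde D}$ is a
nonzero torsion sheaf, so it is $M$-regular. For $\alpha$ nontrivial we
have $H^1(\alpha)=0$, and the claim follows from (\ref{eqadj}). For
$\alpha$ trivial, use the subsheaf $\OO_A$.

In the second case, take $L$ so that $b\Delta\in|L^b|$ for some $b$. Let
$\mu:Y\to A$ be a log resolution, and let $X$ be a resolution of the
cyclic cover of $Y$ defined by $b\mu^*\Delta$. By \cite{ev}, \S3, the
sheaf
\[
\FF=\JJ(\Delta)\otimes L
=\mu_*\bigl(\omega_Y\otimes\mu^*L(-\lfloor\mu^*\Delta\rfloor)\bigr)
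\]
is a direct summand of the direct image of $\omega_X$. It is torsion
free of rank one, hence indecomposable. By the Krull--Schmidt theorem it
is either $M$-regular or a torsion line bundle. The latter is
impossible, since $c_1(\FF)=c_1(L)$ when $\lfloor\Delta\rfloor=0$.
\end{proof}

\section{The Degree of the Zero Scheme}

In this section $A$ is arbitrary. Fix a $t$-regular ideal
$\II\ne\OO_A$. Let $W$ be its zero scheme, let $c\ge1$ be the
codimension of $W$, and let $[W]$ be the cycle of $W$ in codimension
$c$.

\subsection{Cutting down to points}

For each $N$, put $\II_N=[N]^*\II$ and $W_N=[N]^{-1}W$, and choose a
line bundle
\[
M_N\equiv(\lfloor tN^2\rfloor+3g)\,L .
\]
Let $A=X_g\supset X_{g-1}\supset\cdots\supset X_c$ be a flag of smooth
irreducible varieties cut out by general members of $|H|$. We choose
each member to avoid the associated points of the preceding section of
$W_N$. Their equations then form a regular sequence on $\OO_A$, on
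$\OO_{W_N}$ and on $\II_N$, and $\II_N\otimes\OO_{X_k}$ is the ideal of
$W_N\cap X_k$ in $X_k$. Set
\[
h_k(N)=h^0(X_k,\II_N\otimes M_N|_{X_k}).
\]

\begin{lem}\label{lemslice}
As $N\to\infty$,
\[
h_c(N)=3^{g-c}\,\frac{L^g}{c!}\,\bigl(t^c-m([W])\bigr)N^{2c}
+O(N^{2c-2}).
\]
\end{lem}

\begin{proof}
The Koszul complex resolves $\II_N\otimes M_N|_{X_c}$ by sums of the
sheaves $\II_N\otimes M_N\otimes H^{-j}$, with $0\le j\le g-1$. These
have no higher cohomology, since $\lfloor tN^2\rfloor+3>tN^2$. Thus
$h_c(N)$ is an Euler characteristic:
\[
h_c(N)=\chi(X_c,M_N)-\operatorname{length}(W_N\cap X_c).
\]
The first term is a fixed polynomial of degree $c$ in
$\lfloor tN^2\rfloor$, with leading coefficient $3^{g-c}L^g/c!$. The
finite scheme $W_N\cap X_c$ is cut out of $W_N$ by a regular sequence,
so its length is
\[
[N]^*[W]\cdot H^{g-c}=3^{g-c}N^{2c}\,([W]\cdot L^{g-c}).\qedhere
\]
\end{proof}

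\begin{lem}\label{lemclimb}
For $c<k\le g$, we have $h_k(N)\le(tN^2+g+1)\,h_{k-1}(N)$.
\end{lem}

\begin{proof}
Filter $H^0(X_k,\II_N\otimes M_N)$ by the subspaces
$H^0(X_k,\II_N\otimes M_N\otimes H^{-j})$, $j\ge0$. These vanish for
$j>tN^2+g$, since $M_N\otimes H^{-j}$ is then the inverse of an ample
bundle. The $j$-th graded piece injects into
$H^0(X_{k-1},\II_N\otimes M_N\otimes H^{-j})$. Multiplication by a
nonzero section of $H^j|_{X_{k-1}}$ shows that this space has dimension
at most $h_{k-1}(N)$.
\end{proof}

\subsection{The degree bound}

\begin{pro}\label{prodeg}
In the notation above,
\begin{itemize}
\item[\textnormal{(a)}] $m([W])\le t^c$;
\item[\textnormal{(b)}] if $t=1$ and
$H^0(\II\otimes L\otimes\alpha)\ne0$ for all $\alpha\in\Pic^0(A)$, then
$m([W])<1$.
\end{itemize}
\end{pro}

\begin{proof}
(a) follows from Lemma \ref{lemslice}, since $h_c(N)\ge0$.

(b) Take $M_N=[N]^*L\otimes H^g$, and suppose $m([W])=1$. By Lemma
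\ref{lemslice}, $h_c(N)=O(N^{2c-2})$. By Lemma \ref{lemclimb},
$h_g(N)=O(N^{2g-2})$. On the other hand, $[N]_*\OO_A$ is the sum of the
$N^{2g}$ line bundles $\alpha\in\Pic^0(A)$ with $\alpha^N\cong\OO_A$.
Hence
\[
h_g(N)\ \ge\ h^0\bigl([N]^*(\II\otimes L)\bigr)
=\sum_{\alpha^N\cong\OO_A}h^0(\II\otimes L\otimes\alpha)\ \ge\ N^{2g}.
\]
This is a contradiction for large $N$.
\end{proof}

\section{Proof of Theorem \ref{teomain}}

\subsection{Log canonical thresholds}

Let $0<t<1/\lambda_c$ be rational. Suppose that the zero scheme $W$ of
$\JJ(t\Delta)$ is nonempty of codimension $e\le c$. By Lemmas
\ref{lemmin} and \ref{lemreg}, and Proposition \ref{prodeg} (a),
\[
\lambda_e^{-e}\le m([W])\le t^e.
\]
Since $\lambda_e\le\lambda_c$, this contradicts the choice of $t$. Thus
$(A,t\Delta)$ is klt in codimension $c$ for all such $t$, and
$(A,\Delta/\lambda_c)$ is log canonical in codimension $c$. Blowing up
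the generic point of $Z$ gives $\mult_Z\Delta\le c\lambda_c$. This
proves (a).

\subsection{Log terminal pairs and rational singularities}

If $r=g$, then (b) and (c) are trivial, so assume $d_1=1$. Then $L$
generates the N\'eron--Severi group, and every effective divisor
$D\equiv L$ is prime.

Let $\II=\JJ(\Delta)$ in case (b), and $\II=\adj(D)$ in case (c). We
must show that the zero scheme $W$ of $\II$ has dimension at most $r-1$.
Suppose instead that $W$ is nonempty of codimension $e\le g-r$. Then
$d_1=\cdots=d_e=1$, so $m([W])\ge1$ by Lemma \ref{lemmin}. But $\II$ is
$1$-regular by Lemma \ref{lemreg}, and Lemma \ref{lemnonvan} applies
because $A$ is simple. Proposition \ref{prodeg} (b) then gives
$m([W])<1$, a contradiction. \qed

\section{Proof of Theorem \ref{teoconv}}

\subsection{An auxiliary isogeny}

\begin{lem}\label{lemisog}
Let $e=d_c$. There is an isogeny $\pi:A'\to A$ of degree
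$e^c/(d_1\cdots d_c)$ and an ample line bundle $M$ on $A'$ such that
\[
\pi^*L\cong M^e,\qquad \chi(L)=d_1\cdots d_c\;e^{g-c}\chi(M).
\]
\end{lem}

\begin{proof}
Let $a_i,b_i$ be a basis of the period lattice in which the polarization
is in standard form, with $\langle a_i,b_i\rangle=d_i$. Replace $a_i$ by
$(e/d_i)a_i$ for $i\le c$. This defines $\pi$, and $\pi^*L$ has type
$(e,\ldots,e,d_{c+1},\ldots,d_g)$. It is therefore the $e$-th power of a
line bundle of type $(1,\ldots,1,d_{c+1}/e,\ldots,d_g/e)$.
\end{proof}

\subsection{Proof of Theorem \ref{teoconv}}

The hypothesis gives $e^c\ge d_1\cdots d_c>g^c$, so $e>c$. Let
$Y\subset A'$ be the intersection of $c$ general translates of a divisor
in $|M|$. It is a nonempty complete intersection of codimension $c$. For
$\alpha\in\Pic^0(A')$, the Koszul resolution of
$\OO_Y\otimes M^e\otimes\alpha$ consists of sums of ample line bundles.
Hence
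\begin{equation}\label{eqkoszul}
h^0(Y,M^e\otimes\alpha)
=\chi(M)\sum_{i=0}^c(-1)^i\binom ci(e-i)^g\ \le\ g^ce^{g-c}\chi(M),
\end{equation}
by the mean value theorem for the $c$-th difference of $x^g$.

The sheaf $M^e\otimes\OO_{A'}/\II_Y^k$ has a filtration with
$\binom{k+c-1}{c}$ graded pieces, each of the form
$\OO_Y\otimes M^{e-j}\otimes\alpha$ with $j\ge0$. Multiplying by the
equations of $j$ further general translates shows that the bound in
(\ref{eqkoszul}) also holds for each piece. Thus
\[
h^0(M^e\otimes\OO_{A'}/\II_Y^k)\le\binom{k+c-1}{c}g^ce^{g-c}\chi(M)
<\chi(L).
\]
So there is a nonzero section $s$ of $L$ such that $\pi^*s$ lies in
$\II_Y^k\otimes M^e$. Since $\pi$ is \'etale, the divisor of $s$ has
multiplicity at least $k$ along $\pi(Y)$. \qed

\section{Proof of Theorem \ref{teocliff}}

Proposition \ref{prodeg} uses only the leading coefficient of a Hilbert
polynomial. Adjunction controls the second coefficient. We will see that
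for a variety with rational singularities, these two coefficients bound
the whole polynomial from below.

\subsection{Cohomology tables}

Let $z=(z_1>\cdots>z_n)$ be a sequence of integers, and put
$z_0=+\infty$ and $z_{n+1}=-\infty$. Define
\[
\gamma^z_{i,j}=
\begin{cases}
\prod_{k=1}^n|j-z_k|, & \text{if } z_i>j>z_{i+1};\\
0, & \text{otherwise.}
\end{cases}
\]

\begin{teo}[Eisenbud--Schreyer \cite{es}, Theorem 0.5]\label{teoes}
Let $\EE$ be a vector bundle on $\PP^n$. There are finitely many
sequences $z$, and rational numbers $q_z>0$, such that
$h^i(\EE(j))=\sum_zq_z\gamma^z_{i,j}$ for all $i$ and $j$.
\end{teo}

\begin{lem}\label{lemhilb}
Let $Z\subsetneq A$ be a subvariety of dimension $n\ge1$ with rational
singularities. Suppose that $\II_Z$ is $t$-regular, and that
\begin{equation}\label{eqsubadj}
K_Z\cdot L^{n-1}\le t\,(Z\cdot L^n).
\end{equation}
Then the Hilbert polynomial $P(s)=\chi(\OO_Z\otimes L^s)$ satisfies
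\[
\frac{Z\cdot L^n}{n!}\,\bigl(s(s-t)\bigr)^{n/2}\ \le\ P(s)\ \le\
\frac{L^g}{g!}\,s^g\qquad\text{for all real } s>t.
\]
\end{lem}

\begin{proof}
Let $Z_N=[N]^{-1}Z$, so that $\chi(Z_N,L^j)=N^{2g}P(j/N^2)$. For
$j>tN^2$, regularity shows that $\OO_{Z_N}\otimes L^j$ has no higher
cohomology and that all of its sections extend to $A$. This gives the
upper bound for rational $s$, and hence for all $s$.

For the lower bound, let $p:Z_N\to\PP^n$ be the finite map given by
$n+1$ general sections of $H$. The scheme $Z_N$ has rational
singularities, so it is Cohen--Macaulay, and $\EE=p_*\OO_{Z_N}$ is a
vector bundle. We have
\begin{align*}
H^i(\EE(j))&=0\quad\text{for } i>0 \text{ and } 3j>tN^2,\\
H^i(\EE(j))&=0\quad\text{for } i<n \text{ and } j<0,
\end{align*}
the second line being Kodaira vanishing for rational singularities.

Let $z$ be a sequence that occurs for $\EE$ in Theorem \ref{teoes}. At
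least one of the $n$ integers $j=z_1-1,\ldots,z_1-n$ is not an entry of
$z$, and for this $j$ we have $\gamma^z_{i,j}\ne0$ for some $i>0$. Thus
$z_1\le tN^2/3+n$. In the same way, $z_n\ge-n$.

Now $\chi(\EE(j))=\sum_zq_z\prod_k(j-z_k)$. Put $x_k=3z_k/N^2$ and
$\epsilon=3n/N^2$, and let $\mathbb{E}$ denote the average over $z$ with
weights proportional to $q_z$. Then
\[
P(s)=\frac{Z\cdot L^n}{n!}\ \mathbb{E}\prod_{k=1}^n(s-x_k),
\qquad -\epsilon\le x_k\le t+\epsilon .
\]
Since $Z$ is normal, the coefficient of $s^{n-1}$ in $P$ is
$-K_Z\cdot L^{n-1}/(2(n-1)!)$. So (\ref{eqsubadj}) gives
$\mathbb{E}\sum_kx_k\le nt/2$.

Fix $s>t$ and take $N$ so large that $s>t+\epsilon$. On the interval
$[-\epsilon,t+\epsilon]$ the function $\log(s-x)$ is concave, so it lies
above its chord. The chord is a decreasing linear function, and $t/2$ is
the midpoint of the interval. Therefore
\[
\mathbb{E}\sum_k\log(s-x_k)\ \ge\
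\frac n2\bigl(\log(s+\epsilon)+\log(s-t-\epsilon)\bigr).
\]
By Jensen's inequality,
$\mathbb{E}\prod_k(s-x_k)\ge((s+\epsilon)(s-t-\epsilon))^{n/2}$. Now let
$N\to\infty$.
\end{proof}

\begin{pro}\label{procliff}
Under the hypotheses of Lemma \ref{lemhilb}, and with $c=g-n$,
\[
t^c\ \ge\ \frac{2^{\,c(1-c/g)}}{\sqrt{8c}}\ m(Z).
\]
\end{pro}

\begin{proof}
We have $(Z\cdot L^n)/n!=m(Z)\binom gc L^g/g!$. Setting $s=t/u$ in the
lemma gives
\[
t^c\ \ge\ m(Z)\binom gc u^c(1-u)^{n/2},\qquad 0<u<1 .
\]
Take $u=2c/(g+c)$, and use the standard estimate
$\binom gc\ge\sqrt{g/(8cn)}\;g^g/(c^cn^n)$, in which $g/n\ge1$. With
$x=c/g$, we obtain
\[
t^c\ \ge\ \frac{m(Z)}{\sqrt{8c}}\cdot
\frac{2^c\,g^g}{n^{n/2}(g+c)^{(g+c)/2}}
=\frac{m(Z)}{\sqrt{8c}}\,2^c\exp\bigl(-g\,\phi(x)\bigr),
\]
where
\[
\phi(x)=\frac{(1+x)\log(1+x)+(1-x)\log(1-x)}2
=\sum_{j\ge1}\frac{x^{2j}}{2j(2j-1)}\ \le\ x^2\log2 .
\]
Since $gx^2=c^2/g$, the proposition follows.
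\end{proof}

\begin{rem}
The base $2$ in the proposition cannot be increased. Let $Z=W_n$ in the
Jacobian of a curve of genus $g$. Then $Z$ has rational singularities by
Kempf's theorem, $m(Z)=1$, and $\II_Z$ is $1$-regular because
$\II_Z(\Theta)$ is a generic vanishing sheaf \cite{pp2}. The canonical
class of the symmetric product gives
$K_Z\cdot\Theta^{n-1}=\frac{2c}{c+1}(Z\cdot\Theta^n)$. So the hypotheses
hold with $t=2c/(c+1)<2$.
\end{rem}

\subsection{Proof of Theorem \ref{teocliff}}

We check the hypotheses of Lemma \ref{lemhilb}. The vanishing theorem of
Ambro and Fujino (\cite{fujino}, Theorem 11.1) states that if $(X,B)$ is
a projective log canonical pair, $V$ is a reduced union of log canonical
centers, and $M-(K_X+B)$ is ample, then $H^i(X,\II_V\otimes M)=0$ for
$i>0$. Applying this to $(A,[N]^*\Delta)$ and $V=[N]^{-1}Z$ shows that
$\II_Z$ is $t$-regular.

By adjunction for log canonical centers (\cite{fh}, Theorem 1.1),
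\[
(K_A+\Delta)|_Z\equiv K_Z+B_Z+M_Z,
\]
where $B_Z$ is effective and $M_Z$ is the direct image of a nef divisor
on a birational model of $Z$. Intersecting with $L^{g-c-1}$ gives
(\ref{eqsubadj}).

The first inequality of the theorem is now Proposition \ref{procliff},
and the second follows from Lemma \ref{lemmin}. Minimal centers have
rational singularities by a theorem of Kawamata \cite{kawamata}. \qed

\section{Consequences}

\subsection{Bounds on multiplicities}

\begin{cor}\label{corsing}
Let $(A,L)$ be Hodge generic, and let $D\equiv L$ be an effective
divisor. For $k\ge2$,
\[
\dim\Sing_kD\le\max(g-k-1,\ r-1).
\]
The locus where $D$ fails to have rational singularities has dimension
at most $\log_2\chi(L)-1$.
\end{cor}

\begin{proof}
For the first statement we may assume $r<g$, so that $D$ is prime. If
$Z\subseteq\Sing_kD$ has codimension $e\le k$, then $e\ge2$, and blowing
up the generic point of $Z$ shows that $\adj(D)$ vanishes on $Z$. Hence
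$\dim Z\le r-1$ by Theorem \ref{teomain} (c). The second statement
follows from the same theorem, since $\chi(L)\ge2^r$.
\end{proof}

\begin{cor}\label{corgrowth}
Let $(A,L)$ be Hodge generic, and let $\mu_c$ be the largest
multiplicity of a member of $|L|$ along a subvariety of codimension $c$.
Then
\[
\frac{c\lambda_c}{3g}-c-1\ \le\ \mu_c\ \le\ c\lambda_c .
\]
In particular, for any $1\le r\le g$, the number $r-1$ in Theorem
\ref{teomain} \textnormal{(b)} and \textnormal{(c)} cannot be lowered.
\end{cor}

\begin{proof}
The upper bound is Theorem \ref{teomain} (a). For the lower bound, let
$k=\lfloor c\lambda_c/(3g)\rfloor-c$; we may assume $k\ge1$. Since
$c!>(c/3)^c$, we have
$\binom{k+c-1}{c}<(k+c)^c/c!<(\lambda_c/g)^c$, and Theorem
\ref{teoconv} applies.

Now take the type $(1,\ldots,1,d,\ldots,d)$, with $r$ entries equal to
$d$, and let $c=g-r+1$. Then $\mu_c\to\infty$ as $d\to\infty$. For large
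$d$, some $D\in|L|$ therefore has multiplicity greater than $2c$ along a
subvariety $Z$ of dimension $r-1$. This shows that (c) is sharp. If
$r<g$, then $D$ is prime, and the average $\Delta$ of $D$ and a general
translate of $D$ has $\lfloor\Delta\rfloor=0$ and is not log canonical
along $Z$. This shows that (b) is sharp for $r<g$. (For $r=g$ the
assertion concerns (c) only, since $\lfloor\Delta\rfloor=0$ already
means that $(A,\Delta)$ is klt in codimension one.)
\end{proof}

\begin{cor}
Let $(A,L)$ be Hodge generic, and let $\Delta\equiv L$ be an effective
$\QQ$-divisor with log canonical threshold $t$. Suppose that
$(A,t\Delta)$ has a log canonical center with rational singularities, of
codimension $c<g$, and that $d_c=1$. Then for every subvariety
$V\subsetneq A$,
\[
\mult_V\Delta\ \le\ 2^{\,c/g}(8c)^{1/(2c)}\cdot\frac{\codim V}{2}.
\]
\end{cor}

\begin{proof}
Log canonicity gives $t\,\mult_V\Delta\le\codim V$. Now apply Theorem
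\ref{teocliff} to $t\Delta$.
\end{proof}

\subsection{Normality}

\begin{cor}
Let $(A,L)$ be Hodge generic. Every effective divisor $D\equiv L$ is
normal if and only if $d_2=1$.
\end{cor}

\begin{proof}
If $d_2=1$, then $r-1\le g-3$. By Theorem \ref{teomain} (c), $D$ is
regular in codimension one, and being a hypersurface it is normal.

If $d_1>1$, there is a nonreduced divisor in $|L|$. If $d_1=1$ and
$e=d_2>1$, apply Lemma \ref{lemisog} with $c=2$. Then $\pi$ has degree
$e$. For $D'\in|M|$, the divisor $D=\pi_*D'$ pulls back to a sum of $e$
translates of $D'$, so $D\equiv L$. These translates are ample, so any
two of them meet in codimension at most two in $A'$. Hence $\pi^*D$ is
not normal, and neither is $D$.
\end{proof}

\subsection{Abelian subvarieties of Jacobians}

\begin{cor}
Let $(J,\Theta)$ be a Jacobian, or any ppav, and let $P\subset J$ be an
abelian subvariety of codimension $h$ and dimension at least two, such
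that $(P,\Theta|_P)$ is Hodge generic. Let $D$ be the restriction to $P$
of a translate of $\Theta$ that does not contain $P$. Then $D$ is normal
with rational singularities away from a set of dimension at most $h-1$,
and
\[
\dim\Sing_kD\le\max(\dim P-k-1,\ h-1)\qquad\text{for } k\ge2 .
\]
\end{cor}

\begin{proof}
The polarizations induced on $P$ and on its complementary subvariety
have isomorphic kernels (\cite{bl}, \S12.1), so $r\le h$. Now apply
Theorem \ref{teomain} (c) and Corollary \ref{corsing}.
\end{proof}

\begin{rem}
For the Prym variety of a cover of a curve of genus $h$, the codimension
is $h$, so these bounds do not depend on the degree of the cover. For
instance, if the Prym variety of a cover of an elliptic curve is Hodge
generic, then each of its restricted theta divisors has at most finitely
many nonrational singular points.
\end{rem}

\begin{thebibliography}{99}

\bibitem{barja} M.~A. Barja, \emph{Generalized Clifford--Severi
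inequality and the volume of irregular varieties}, Duke Math. J.
\textbf{164} (2015).

\bibitem{bl} C. Birkenhake and H. Lange, \emph{Complex Abelian
Varieties}, 2nd ed., Springer, 2004.

\bibitem{cm} S. Casalaina-Martin, \emph{Singularities of the Prym theta
divisor}, Ann. of Math. \textbf{170} (2009).

\bibitem{cj} J.~A. Chen and Z. Jiang, \emph{Positivity in varieties of
maximal Albanese dimension}, J. Reine Angew. Math. \textbf{736} (2018).

\bibitem{dh} O. Debarre and C. Hacon, \emph{Singularities of divisors of
low degree on abelian varieties}, Manuscripta Math. \textbf{122} (2007).

\bibitem{el} L. Ein and R. Lazarsfeld, \emph{Singularities of theta
divisors and the birational geometry of irregular varieties}, J. Amer.
Math. Soc. \textbf{10} (1997).

\bibitem{es} D. Eisenbud and F.-O. Schreyer, \emph{Betti numbers of
graded modules and cohomology of vector bundles}, J. Amer. Math. Soc.
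\textbf{22} (2009).

\bibitem{ev} H. Esnault and E. Viehweg, \emph{Lectures on Vanishing
Theorems}, Birkh\"auser, 1992.

\bibitem{fujino} O. Fujino, \emph{Fundamental theorems for the log
minimal model program}, Publ. Res. Inst. Math. Sci. \textbf{47} (2011).

\bibitem{fh} O. Fujino and K. Hashizume, \emph{Adjunction and inversion
of adjunction}, Nagoya Math. J. \textbf{249} (2023).

\bibitem{hacon} C. Hacon, \emph{Divisors on principally polarized
abelian varieties}, Compositio Math. \textbf{119} (1999).

\bibitem{hj} S. Huang and Z. Jiang, \emph{GV-subschemes and
hyperelliptic Jacobians}, arXiv:2611.15799.

\bibitem{jiang} Z. Jiang, \emph{Cohomological rank functions and
syzygies of abelian varieties}, Math. Z. \textbf{300} (2022).

\bibitem{jp} Z. Jiang and G. Pareschi, \emph{Cohomological rank
functions on abelian varieties}, Ann. Sci. \'Ec. Norm. Sup\'er.
\textbf{53} (2020).

\bibitem{kawamata} Y. Kawamata, \emph{Subadjunction of log canonical
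divisors, II}, Amer. J. Math. \textbf{120} (1998).

\bibitem{kollar} J. Koll\'ar, \emph{Shafarevich Maps and Automorphic
Forms}, Princeton University Press, 1995.

\bibitem{laz} R. Lazarsfeld, \emph{Positivity in Algebraic Geometry II},
Springer, 2004.

\bibitem{mp} F. Meng and M. Popa, \emph{The generic vanishing conjecture
and singularities of theta divisors}, arXiv:2611.24361.

\bibitem{pardini} R. Pardini, \emph{The Severi inequality $K^2\ge4\chi$
for surfaces of maximal Albanese dimension}, Invent. Math. \textbf{159}
(2005).

\bibitem{pareschi} G. Pareschi, \emph{Singularities of divisors on
simple abelian varieties}, Int. Math. Res. Not. (2021).

\bibitem{pp} G. Pareschi and M. Popa, \emph{Regularity on abelian
varieties I}, J. Amer. Math. Soc. \textbf{16} (2003).

\bibitem{pp2} G. Pareschi and M. Popa, \emph{Generic vanishing and
minimal cohomology classes on abelian varieties}, Math. Ann.
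\textbf{340} (2008).

\bibitem{ribet} K. Ribet, \emph{Hodge classes on certain types of
abelian varieties}, Amer. J. Math. \textbf{105} (1983).

\end{thebibliography}

\end{document}
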